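\documentclass[12pt]{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setenumerate{label=\normalfont(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Higher torsion in finite Postnikov towers]{Higher torsion in the homology of finite Postnikov towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, at every prime $p$, which finite Postnikov towers with finite fundamental group have bounded $p$-torsion in their integral homology. Outside an explicit class of exceptions, the homology contains periodic families of $\Z/p^r$ summands for every large $r$. In particular, a connected space with finitely many nonzero homotopy groups, all of them finite, has a homology exponent only if it is aspherical.
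\end{abstract}

\maketitle

\section{Introduction}

This paper brings together three classical facts about mod $p$ cohomology:
\begin{enumerate}[label=(\arabic*)]
\item Cartan's calculation \cite{Ca} of the higher Bocksteins on $p^k$-th powers in the cohomology of an Eilenberg--MacLane space;
\item Serre's estimate \cite{Se} for the growth of that cohomology; and
\item Lannes' classification \cite{L} of maps out of the classifying space of an elementary abelian $p$-group.
\end{enumerate}

A space $X$ has a \emph{homology exponent at $p$} if a single power of $p$ annihilates all the $p$-torsion in $H_\ast(X;\Z)$. The classifying space of a finite group has one, by the transfer. Cartan's calculation shows that $K(\Z,2)$ and $K(\Z,3)$ have one, and that $K(\Z/p^t,n)$ for $n\ge 2$ and $K(\Z,n)$ for $n\ge 4$ do not. The problem of deciding which spaces with finitely many homotopy groups have a homology exponent is dual to Moore's problem of deciding which finite complexes have a homotopy exponent. It goes back to Cl\'ement's thesis \cite{Cl1}. Cl\'ement \cite{Cl2} showed that a noncontractible simply connected $2$-local $H$-space with at most two nonzero homotopy groups, both finite, has no homology exponent. Cl\'ement and Scherer \cite{CS} then proved that a connected $H$-space of finite type with finitely many nonzero homotopy groups and a homology exponent at $2$ is, after $2$-completion, a product of copies of $B\Z/2^t$, $S^1$, $K(\Z,2)$ and $K(\Z,3)$. To our knowledge the problem has remained open for spaces without a multiplication. We solve it at all primes for spaces with finite fundamental group.

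The proof resembles, in dual form, that of Amelotte, Cohen and Luo \cite{ACL}. They start from the classes of weight $p^k$ supporting higher Bocksteins found in \cite{CMN}, and show that the stabilization map of a mod $p^{r+1}$ Moore space factors through $\Omega^2P^{2n+1}(p^r)$. Periodic families that are visible at the two ends of this factorization must then be present in the middle. We place a Postnikov tower between two Eilenberg--MacLane spaces in the same way. The Snaith splitting, which provides their map out of the middle space, corresponds to Lannes' theory, and Adams maps correspond to cup powers.

We now state the results. Call $X$ a \emph{finite Postnikov tower at $p$} if $X$ is connected, $\pi_1(X)$ is finite, each $\pi_n(X)$ is finitely generated, and $\pi_n(X)\otimes\Zl=0$ for all large $n$. Call such a tower \emph{exceptional} if $\pi_2(X)$ and $\pi_3(X)$ have no $p$-torsion and $\pi_n(X)\otimes\Zl=0$ for all $n\ge 4$.

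\begin{thm} \label{classification thm}
Let $p$ be any prime and let $X$ be a finite Postnikov tower at $p$. Then $X$ has a homology exponent at $p$ if and only if $X$ is exceptional.
\end{thm}

The torsion in a nonexceptional tower comes from a single cohomology class. A mod $p$ class $w$ of positive even degree will be called \emph{tight} if there is a constant $c$ such that, for all $k\ge 0$ and all $u\ge 1$ prime to $p$, the power $w^{up^k}$ does not lift to $\Z/p^{k+c+1}$ coefficients. For comparison, the $p^k$-th power of a class of even degree always lifts to $\Z/p^{k+1}$ coefficients. Write $X_{(p)}$ for the fibrewise $p$-localization of $X$ over $B\pi_1(X)$.

\begin{thm} \label{factorization thm}
Let $X$ be a finite Postnikov tower at $p$ which is not exceptional. Then there is a homotopy commutative diagram
\[
\xymatrix{
K(\pi,n) \ar[r] \ar[rd]_-{w} & X_{(p)} \ar[d]^-{z} \\
& K(\Z/p,d)
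}
\]
in which $n\ge 2$, $\pi$ is a finitely generated $\Zl$-module and $w$ is tight.
\end{thm}

The powers of $z$ then give the following families, which prove one direction of Theorem~\ref{classification thm}.

\begin{thm} \label{families thm}
Let $X$ be a finite Postnikov tower at $p$ which is not exceptional. Then there are positive integers $a$, $b$ and $e$ such that
\[ H_{(a+tb)p^k}(X;\Z) \]
contains a $\Z/p^{k+e}$ summand for all $k\ge 0$ and $t\ge 0$.
\end{thm}

The same conclusion holds for all sufficiently high connected covers of a simply connected finite complex with nontrivial mod $p$ homology (Theorem~\ref{covers thm}). Theorem~\ref{classification thm} also extends Serre's theorem on the infinitude of homotopy groups from finite complexes to spaces with a homology exponent (Corollary~\ref{serre cor}).

\begin{rem}
Lannes and Schwartz \cite{LS2} and Grodal \cite{G} showed that the cohomology of a finite Postnikov tower contains many classes of infinite height, and Section~\ref{review section} follows the Lannes--Schwartz method of detecting such classes on elementary abelian groups. Infinite height alone says nothing about exponents, as $B\Z/p$ and $K(\Z,3)$ show. The new step is the count in Section~\ref{fibre section}, which produces a class none of whose powers is integral. The argument gives no bounds for $a$, $b$ and $e$.
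\end{rem}

\section{Cohomology of the spaces $K(\pi,n)$} \label{EM section}

Cohomology has $\F_p$ coefficients unless others are shown. A space has \emph{finite type} if its homology groups with $\Zl$ coefficients are finitely generated $\Zl$-modules. When $p=2$ we write $P^s$ for $Sq^{2s}$ and $\beta$ for $Sq^1$.

Let $(E_r,\beta_r)$ be the cohomology Bockstein spectral sequence of a space $Y$ of finite type. It is a spectral sequence of graded commutative algebras. For $w\in H^\ast(Y)$, let $\lambda(w)\in\{1,2,\ldots,\infty\}$ be the supremum of those $r$ for which $w$ lifts to $\Z/p^r$ coefficients or, equivalently, survives to $E_r$. Thus tightness means that $\lambda(w^{up^k})\le k+c$.

\begin{lem} \label{length}
Let $w,w'\in H^\ast(Y)$.
\begin{enumerate}
\item We have $\lambda(f^\ast w)\ge\lambda(w)$ for any map $f$ into $Y$, and $\lambda(ww')\ge\min\{\lambda(w),\lambda(w')\}$. If $|w|=|w'|$ and $\lambda(w')=\infty$, then $\lambda(w+w')=\lambda(w)$.
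\item If $|w|$ is even or $p=2$, then $\lambda(w^p)\ge\lambda(w)+1$.
\item If $\lambda(w)=r<\infty$, then $H_{|w|}(Y;\Zl)$ contains a $\Z/p^r$ summand.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. If $w$ survives to $E_r$, then $\beta_r(w^p)=pw^{p-1}\beta_rw=0$, which gives (b). In (c), $\beta_r$ is nonzero on $E_r^{|w|}$, so $H^{|w|+1}(Y;\Zl)$ has a $\Z/p^r$ summand. Now apply the universal coefficient theorem.
\end{proof}

In particular, a class $z$ is tight whenever some pullback $f^\ast z$ is tight.

We next recall the description of $H^\ast(K(\pi,n))$ due to Serre and Cartan; see \cite[Section 10]{M}. Let $n\ge 2$ and let $\pi$ be $\Z/p^t$ or $\Zl$, with fundamental class $\iota$. Then $H^\ast(K(\pi,n))$ is free graded commutative (polynomial if $p=2$) on the classes $\theta\iota$, where $\theta$ runs through the following admissible monomials.
\begin{enumerate}[label=(\arabic*)]
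\item If $p=2$, then $\theta=Sq^{i_1}\cdots Sq^{i_k}$. Put $e_j=i_j-2i_{j+1}\ge 0$, with $i_{k+1}=0$. The degree of $\theta$ is $\sum e_j(2^j-1)$, and we require $\sum e_j<n$.
\item If $p$ is odd, then $\theta=\beta^{\epsilon_0}P^{s_1}\beta^{\epsilon_1}\cdots P^{s_k}\beta^{\epsilon_k}$. Put $e_j=s_j-ps_{j+1}-\epsilon_j\ge 0$, with $s_{k+1}=0$. The degree of $\theta$ is $\sum \epsilon_j(2p^j-1)+\sum e_j(2p^j-2)$, and we require $\sum_{j\ge 1}(\epsilon_j+2e_j)<n$.
\end{enumerate}
If $\pi=\Z/p^t$, a Bockstein at the right-hand end of $\theta$ is read as $\beta_t$. If $\pi=\Zl$, monomials ending in a Bockstein are omitted. For any finitely generated $\Zl$-module $\pi$, we take the union of these generators over a decomposition of $\pi$ into cyclic summands. All the generators are primitive.

Divide the generators into three sets:
\begin{itemize}
\item $R$ consists of the fundamental classes of the free summands if $n$ is even, and is empty otherwise;
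\item $S$ consists of the other generators of even degree for which $\theta$ does not begin with a Bockstein, that is, $\theta=1$, or $\epsilon_0=0$ for $p$ odd, or $i_1$ is even for $p=2$;
\item $N$ consists of the remaining generators.
\end{itemize}
For $y\in S$, put $t(y)=t$ if $y$ is the fundamental class of a $\Z/p^t$ summand, and $t(y)=1$ otherwise. Fix $t_0\ge 1$ such that $p^{t_0}$ annihilates the torsion in $\pi$.

\begin{thm}[{\cite{Ca}, \cite[Section 10]{M}}] \label{Cartan thm}
For $r>t_0$, the Bockstein spectral sequence of $K(\pi,n)$ has
\[ E_r=\F_p[R]\otimes\Lambda\otimes\bigotimes_{y\in S}\Bigl(\F_p\bigl[y^{p^{r-t(y)}}\bigr]\otimes\Lambda(\zeta_{y,r})\Bigr), \qquad \beta_r\bigl(y^{p^{r-t(y)}}\bigr)=\zeta_{y,r}. \]
Here $\Lambda$ is the exterior algebra on the fundamental classes of the free summands if $n$ is odd, and $\Lambda=\F_p$ otherwise. The classes in $\F_p[R]\otimes\Lambda$ are permanent cycles.
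\end{thm}

This leads to a criterion for tightness. Let $\rho\colon H^\ast(K(\pi,n))\to\F_p[R\cup S]$ be the algebra map which sends the elements of $N$ to zero.

\begin{lem} \label{tight criterion}
A class $w\in H^\ast(K(\pi,n))$ of positive even degree is tight if and only if $\rho(w)\notin\F_p[R]$. Consequently a product of tight classes in $H^\ast(K(\pi,n))$ is tight.
\end{lem}

\begin{proof}
Let $x\in N$. If $|x|$ is even, then $x$ is a $\beta_t$-boundary for some $t\le t_0$. If $|x|$ is odd, then $x^2=0$ for $p$ odd, and $x^2=Sq^1Sq^{|x|-1}x$ for $p=2$. In every case $x^p$ represents zero in $E_{t_0+1}$.

Let $k\ge t_0$ and let $\mu=x\mu'$ be a monomial of even degree with $x\in N$. If $p$ is odd and $\mu$ involves a generator of odd degree, then $\mu^{p^k}=0$. Otherwise $(\mu')^{p^k}$ survives to $E_{t_0+1}$ by Lemma~\ref{length}(b), so $\mu^{p^k}$ represents zero there. Either way $\lambda(\mu^{p^k})=\infty$. Put $f=\rho(w)$. The Frobenius is additive on classes of even degree, so Lemma~\ref{length}(a) gives
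\[ \lambda(w^{up^k})=\lambda(f^{up^k}) \qquad \text{for all } k\ge t_0 \text{ and } u\ge 1. \]
If $f\in\F_p[R]$, the right side is infinite and $w$ is not tight.

Suppose that $f\notin\F_p[R]$. Let $j\ge 1$ be the least value of $\nu_p(m)+t(y)$, taken over all $y\in S$ and all $m>0$ which occur as the exponent of $y$ in a monomial of $f$. Here $\nu_p$ is the $p$-adic valuation. Put $r=k+j>t_0$. Then $f^{p^k}$ is a polynomial $F$ in the elements of $R$ and the classes $v_y=y^{p^{r-t(y)}}$. By the choice of $j$, some $\partial F/\partial v_y$ is nonzero. If $u$ is prime to $p$, Theorem~\ref{Cartan thm} gives
\[ \beta_r(F^u)=uF^{u-1}\sum_{y}\frac{\partial F}{\partial v_y}\,\zeta_{y,r}\neq 0 \]
in $E_r$. Hence $\lambda(w^{up^k})=k+j$ for $k\ge t_0$. For $k<t_0$, Lemma~\ref{length}(b) gives $\lambda(w^{up^k})\le t_0+j$. So $w$ is tight.

The last statement holds because $\rho$ is multiplicative and the degree in the variables $S$ is additive on products in $\F_p[R\cup S]$.
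\end{proof}

We also need two estimates, of which the first is Serre's. Write $P_Y(s)=\sum_i\dim H^i(Y)\,s^i$.

\begin{lem} \label{estimates}
Let $\pi$ be a finitely generated $\Zl$-module and let $D\to\infty$.
\begin{enumerate}
\item For $n\ge 1$ we have $\log P_{K(\pi,n)}(2^{-1/D})=O((\log D)^n)$. If $\pi$ is free, the bound improves to $O((\log D)^{n-1})$.
\item Suppose either that $\pi\neq 0$ is finite and $n=\ell\ge 2$, or that $\pi\neq 0$ is free and $n=\ell+1\ge 4$. Then the number of classes $y^{p^j}$ of degree at most $D$, with $y\in S$ and $j\ge 0$, is at least a positive constant times $(\log D)^{\ell-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\pi$ is cyclic. If $n=1$, the series in (a) is $1/(1-s)$ or $1+s$, so let $n\ge 2$. A generator of degree at most $D$ has length $k=O(\log D)$. Apart from $\epsilon_0$, it is determined by distributing at most $n-1$ units among the positions $1,\ldots,k$, where $e_j$ counts twice if $p$ is odd. If $\pi$ is free and $\theta\neq 1$, the last position takes at least two units. So there are $O((\log D)^m)$ generators of degree at most $D$, with $m=n-1$ in general and $m=n-2$ if $\pi$ is free.

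A generator of degree $d$ contributes at most $-\log(1-2^{-d/D})$ to $\log P(2^{-1/D})$. This is at most $\log(2D)$ if $d\le D$, and at most $2\cdot 2^{-2^i}$ if $2^iD<d\le 2^{i+1}D$ with $i\ge 0$. The total is $O((\log D)^{m+1})$, which proves (a).

For (b), choose $\ell-2$ distinct positions in $\{2,\ldots,J\}$. At each of them put $e_j=1$ if $p=2$, and $\epsilon_j=1$ if $p$ is odd. If $\pi$ is free, change the entry at the largest chosen position to $e_j=2$ if $p=2$, and to $e_j=1$, $\epsilon_j=0$ if $p$ is odd. Set all other $e_j$ and $\epsilon_j$ equal to zero. In each case $n-2$ units have been used, so $\theta\iota$ is a generator of even degree. It lies in $S$ and has degree $O(p^J)$. (For $\ell=2$ it is $\iota$ itself.) There are $\binom{J-1}{\ell-2}$ choices. Hence $S$ has at least a constant times $(\log D)^{\ell-2}$ elements of degree at most $\sqrt D$. Raising them to the powers $p^j\le\sqrt D$ proves (b).
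\end{proof}

\section{Review of the work of Lannes and Schwartz} \label{review section}

This section collects the facts that will let us extend a class from a fibre to a total space. A general reference is \cite{Sch}. Let $\mathcal U$ and $\mathcal K$ be the categories of unstable modules and unstable algebras over the Steenrod algebra, and let $V$ range over the finite elementary abelian $p$-groups. Lannes' functor $T_V$ is the left adjoint of $-\otimes H^\ast(BV)$ on $\mathcal U$. Its degree zero part $T_V^0M$ is therefore a vector space with dual $\Hom_{\mathcal U}(M,H^\ast(BV))$. For $C$ in $\mathcal K$, write $\mathcal S_V(C)$ for the profinite set $\Hom_{\mathcal K}(C,H^\ast(BV))$.

\begin{thm}[\cite{L,LS1}] \label{Lannes thm}
The following hold at every prime.
\begin{enumerate}
\item If $Y$ is simply connected and of finite type, then the map $[BV,Y]\to\mathcal S_V(H^\ast(Y))$ is a bijection.
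\item The functor $T_V$ is exact. For $C$ in $\mathcal K$, the space $T_V^0C$ is naturally the algebra of continuous functions $\mathcal S_V(C)\to\F_p$.
\item If $\Hom_{\mathcal U}(M,H^\ast(BV))=0$ for all $V$ and $x\in M^{2q}$, then $P^{p^{m-1}q}\cdots P^{pq}P^qx=0$ for some $m$.
\end{enumerate}
\end{thm}

The next lemma is a standard consequence, in the spirit of \cite{HLS}. Maps and homotopies are based from now on. This makes no difference when the target is simply connected.

\begin{lem} \label{descent}
Let $f\colon Y\to Z$ be a map of simply connected spaces of finite type and let $y\in H^{2q}(Y)$. Suppose that $\alpha^\ast y=(\alpha')^\ast y$ for every $V$ and all $\alpha,\alpha'\colon BV\to Y$ with $f\alpha\simeq f\alpha'$. Then $y^{p^m}$ lies in the image of $f^\ast$ for some $m$.
\end{lem}

\begin{proof}
Let $A$ be the image of $f^\ast$, and let $B\subset H^\ast(Y)$ be the unstable subalgebra generated by $A$ and $y$. By Theorem~\ref{Lannes thm}(b), the restriction maps
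\[ \mathcal S_V(H^\ast(Y))\longrightarrow\mathcal S_V(B)\longrightarrow\mathcal S_V(A) \]
induce injections on continuous functions, so they are surjective.

Suppose that two points of $\mathcal S_V(B)$ agree on $A$. By Theorem~\ref{Lannes thm}(a) they are induced by maps $\alpha,\alpha'\colon BV\to Y$. Since $(f\alpha)^\ast=(f\alpha')^\ast$, the same theorem gives $f\alpha\simeq f\alpha'$. The two points therefore agree on $y$, and so they are equal. Thus $\mathcal S_V(B)\to\mathcal S_V(A)$ is a continuous bijection of profinite sets, and $T^0_VA\to T^0_VB$ is an isomorphism.

By exactness, $T_V^0(B/A)=0$ for all $V$. Theorem~\ref{Lannes thm}(c) now shows that $y^{p^m}=P^{p^{m-1}q}\cdots P^qy$ vanishes in $B/A$ for some $m$.
\end{proof}

\section{Tight classes on the top fibre} \label{fibre section}

Throughout this section $Y$ is the $p$-localization of a simply connected finite Postnikov tower at $p$ which is not exceptional. We write $P_jY$ for its Postnikov sections. Three lemmas will produce a map from an Eilenberg--MacLane space to $Y$ and a tight class satisfying the hypothesis of Lemma~\ref{descent}.

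Let $\ell$ be the largest integer such that $\pi_\ell(Y)$ has torsion or $\pi_{\ell+1}(Y)$ has positive rank. Then $\pi_{\ell+1}(Y)$ is free and $\pi_j(Y)=0$ for $j>\ell+1$. Let $T$ be the torsion subgroup of $\pi_\ell(Y)$. Since $Y$ is not exceptional, one of the following cases occurs.

\smallskip\noindent\emph{Case 1: $T\neq 0$ and $\ell\ge 2$.} Put $K=K(T,\ell)$ and $Y_1=P_\ell Y$. Let $Y'$ be the fibre of the composite
\[ P_{\ell-1}Y\longrightarrow K(\pi_\ell(Y),\ell+1)\longrightarrow K(\pi_\ell(Y)/T,\ell+1) \]
of the $k$-invariant and the projection.

\smallskip\noindent\emph{Case 2: $T=0$, $\pi_{\ell+1}(Y)\neq 0$ and $\ell\ge 3$.} Put $K=K(\pi_{\ell+1}(Y),\ell+1)$, $Y_1=Y$ and $Y'=P_\ell Y$.

\smallskip
In both cases there is a fibration $Y_1\to Y'$ with fibre $K$. It is principal because $Y'$ is simply connected, so we have a homotopy fibration sequence
\begin{equation} \label{sequence}
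\Omega Y'\xrightarrow{\ \Omega\kappa\ }K\xrightarrow{\ i\ }Y_1\longrightarrow Y'\xrightarrow{\ \kappa\ }BK.
\end{equation}
Also in both cases, $\pi_\ell(Y')$ is free and $\pi_j(Y')=0$ for $j>\ell$.

\begin{lem} \label{lifting}
The map $i$ lifts to a map $\tilde\imath\colon K\to Y$.
\end{lem}

\begin{proof}
Only Case 1 needs an argument. The obstruction lies in the group $H^{\ell+2}(K(T,\ell);\pi_{\ell+1}(Y))$. This group vanishes because $H_{\ell+1}(K(T,\ell);\Z)=0$, the group $H_{\ell+2}(K(T,\ell);\Z)$ is finite, and $\pi_{\ell+1}(Y)$ is torsion-free.
\end{proof}

The next lemma is the main point of the paper. The space $\Omega Y'$ has too few primitive classes to detect all the tight primitive classes of $K$.

\begin{lem} \label{count}
There is a tight primitive class $y\in H^\ast(K)$ with $(\Omega\kappa)^\ast y=0$.
\end{lem}

\begin{proof}
The space $\Omega Y'$ is built by principal fibrations from the spaces $K(\pi_{j+1}(Y'),j)$ with $1\le j\le \ell-1$, and $\pi_\ell(Y')$ is free. The Serre spectral sequence bounds $P_{\Omega Y'}$ coefficientwise by the product of their Poincar\'e series. By Lemma~\ref{estimates}(a),
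\[ \log P_{\Omega Y'}(2^{-1/D})=O((\log D)^{\ell-2}). \]
Choose a homogeneous basis for the primitives of $H^\ast(\Omega Y')$ in degrees at most $D$, with degrees $d_1,\ldots,d_m$. Products of distinct basis elements are linearly independent, as one sees by applying an iterated reduced coproduct to the longest products in a relation. Hence
\[ P_{\Omega Y'}(2^{-1/D})\ge\prod_{j=1}^m(1+2^{-d_j/D})\ge(3/2)^m, \]
and so $m=O((\log D)^{\ell-2})$.

Let $L\subset H^\ast(K)$ be the span of the linearly independent classes $x^{p^j}$ with $x\in S$ and $j\ge 0$. It consists of primitives of even degree. By Lemma~\ref{estimates}(b), its dimension in degrees at most $D$ is at least a positive constant times $(\log D)^{\ell-1}$. The $H$-map $\Omega\kappa$ carries $L$ into the primitives of $H^\ast(\Omega Y')$. Taking $D$ large, we find a nonzero homogeneous $y\in L$ with $(\Omega\kappa)^\ast y=0$. Since $\rho(y)=y\notin\F_p[R]$, this class is tight by Lemma~\ref{tight criterion}.
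\end{proof}

\begin{lem} \label{separation}
Let $y$ be as in Lemma~\ref{count}. If $\alpha,\alpha'\colon BV\to K$ satisfy $i\alpha\simeq i\alpha'$, then $\alpha^\ast y=(\alpha')^\ast y$.
\end{lem}

\begin{proof}
By \eqref{sequence}, the nonempty fibres of $i_\ast\colon[BV,K]\to[BV,Y_1]$ are the cosets of the image of $[BV,\Omega Y']$. So $\alpha'\simeq\alpha+(\Omega\kappa)\circ\gamma$ for some $\gamma\colon BV\to\Omega Y'$. As $y$ is primitive,
\[ (\alpha')^\ast y=\alpha^\ast y+\gamma^\ast(\Omega\kappa)^\ast y=\alpha^\ast y. \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{factorization thm}}

For a simply connected tower the theorem follows at once from the last two sections. To allow a finite fundamental group we use the multiplicative transfer of Evens \cite{E,FM}. If $Y\to X$ is a regular covering with finite group $G$ and $x\in H^\ast(Y)$ has even degree, this construction gives a class in $H^\ast(X)$ whose pullback to $Y$ is $\prod_{g\in G}g^\ast x$.

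\begin{proof}[Proof of Theorem~\ref{factorization thm}]
Let $G=\pi_1(X)$ and let $Y$ be the universal cover of $X_{(p)}$. We use the notation of Section~\ref{fibre section}. By Lemmas~\ref{separation} and \ref{descent}, there is a class $z_1\in H^\ast(Y_1)$ with $i^\ast z_1=y^{p^m}$ for some $m$. Let $x\in H^\ast(Y)$ be the pullback of $z_1$, and let $z\in H^\ast(X_{(p)})$ be the multiplicative transfer of $x$.

Each $g\in G$ induces a self-equivalence of the Postnikov section $Y_1$. The map $i$ factors through the top Eilenberg--MacLane fibre of $Y_1$. It is determined by its effect on the top homotopy group, which is the inclusion of a characteristic subgroup. So there is a self-equivalence $g_K$ of $K$ with $g\circ i\simeq i\circ g_K$. The pullback of $z$ along
\[ K\xrightarrow{\ \tilde\imath\ }Y\longrightarrow X_{(p)} \]
is therefore
\[ w=\prod_{g\in G}i^\ast g^\ast z_1=\prod_{g\in G}(g_K^\ast y)^{p^m}. \]
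Self-equivalences preserve $\lambda$, so each $g_K^\ast y$ is tight. By Lemma~\ref{tight criterion}, $w$ is tight.
\end{proof}

\section{Periodic families} \label{families section}

In this section we pass from tight classes to summands in homology. We then show that exceptional towers have exponents, which completes the proof of Theorem~\ref{classification thm}.

\subsection{The nonexceptional case}

Multiplication by a high $p$-power of a tight class serves as a periodicity operator.

\begin{lem} \label{periodicity}
Let $Z$ be a space of finite type with a tight class $z\in H^d(Z)$. Then there are positive integers $a$, $b$ and $e$ such that $H_{(a+tb)p^k}(Z;\Zl)$ contains a $\Z/p^{k+e}$ summand for all $k,t\ge 0$.
\end{lem}

\begin{proof}
Let $c\ge 1$ be an integer as in the definition of tightness. For $j,k\ge 0$ put
\[ \phi(j,k)=\lambda\bigl(z^{(1+jp^c)p^k}\bigr)-k. \]
Then $1\le\phi(j,k)\le c$, and $\phi$ is nondecreasing in $k$ by Lemma~\ref{length}(b). Increasing $j$ by one multiplies the class by $z^{p^{c+k}}$, and $\lambda(z^{p^{c+k}})\ge c+k+1$. So $\phi$ is also nondecreasing in $j$, by Lemma~\ref{length}(a).

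Let $\phi$ attain its maximum at $(j_0,k_0)$. Then $\phi(j_0+t,k_0+k)=\phi(j_0,k_0)$ for all $t,k\ge 0$. By Lemma~\ref{length}(c) we may take
\[ a=d(1+j_0p^c)p^{k_0},\qquad b=dp^{c+k_0},\qquad e=k_0+\phi(j_0,k_0). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families thm}]
The class $z$ of Theorem~\ref{factorization thm} is tight because its pullback $w$ is. The map $X\to X_{(p)}$ is an isomorphism on homology with $\Zl$ coefficients, so Lemma~\ref{periodicity} applies.
\end{proof}

The method also reaches some spaces with infinitely many homotopy groups. Write $X\langle n\rangle$ for the $n$-connected cover of $X$.

\begin{thm} \label{covers thm}
Let $X$ be a simply connected finite complex. Suppose that $\pi_j(X)$ has $p$-torsion for some $3\le j\le n$, or is infinite for some $5\le j\le n$. Then the conclusion of Theorem~\ref{families thm} holds for $X\langle n\rangle$. In particular, if $\tilde H_\ast(X;\F_p)\neq 0$, it holds for all large $n$.
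\end{thm}

\begin{proof}
Localize at $p$, and let $Y$ be the universal cover of $\Omega P_nX$. By hypothesis $Y$ is not exceptional, so Section~\ref{fibre section} provides $\tilde\imath\colon K\to Y$ and a tight class $y$. Consider the composite
\[ f\colon K\xrightarrow{\ \tilde\imath\ }Y\longrightarrow\Omega P_nX\longrightarrow X\langle n\rangle. \]
The second map is a covering, so it is injective on $[BV,-]$. For the third map, the fibres on $[BV,-]$ are the cosets of the image of $[BV,\Omega X]$. This group is trivial by Miller's theorem \cite{Mi}, which says that the space of based maps from $BV$ to a finite-dimensional complex is weakly contractible.

Hence $f\alpha\simeq f\alpha'$ implies $i\alpha\simeq i\alpha'$. By Lemmas~\ref{separation} and \ref{descent}, some power of $y$ is pulled back from $X\langle n\rangle$, and Lemma~\ref{periodicity} applies. For the last statement, if $\tilde H_\ast(X;\F_p)\neq 0$ then infinitely many of the groups $\pi_j(X)$ have $p$-torsion \cite{MN}.
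\end{proof}

\subsection{The exceptional case}

Here we show that the $E_2$-page of the Bockstein spectral sequence is finitely generated over a Noetherian ring of permanent cycles.

\begin{thm} \label{exceptional thm}
An exceptional tower has a homology exponent at $p$.
\end{thm}

\begin{proof}
By the transfer we may pass to the universal cover. After localizing and rescaling the $k$-invariant by a unit, we may assume that $X$ is the fibre of a map $B\to K(\Z^b,4)$, where $B=(\mathbb CP^\infty)^a$. Thus $X\to B$ is a principal fibration with fibre $K=K(\Z^b,3)$, and $H^\ast(B)=\F_p[x_1,\ldots,x_a]$.

For each of the $b$ fundamental classes $z_0\in H^3(K)$, put $z_{i+1}=P^{p^i}z_i$, so that $|z_i|=2p^i+1$. We suppress the index running over the $b$ copies. For $p$ odd,
\[ H^\ast(K)=\Lambda(z_0,z_1,\ldots)\otimes\F_p[\beta z_1,\beta z_2,\ldots]. \]
For $p=2$ we have $H^\ast(K)=\F_2[z_0,z_1,\ldots]$, with $\beta z_{i+1}=z_i^2$.

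\smallskip\noindent\emph{Step 1: extending classes from the fibre.} Regard $X\to B$ as an inclusion. Pulling back Steenrod operations on the fundamental classes of $K(\Z^b,4)$ gives classes $u_i\in H^\ast(B,X)$ which restrict to $\delta z_i\in H^\ast(CK,K)$. Let $f_i\in H^\ast(B)$ be the image of $u_i$. The integral Bockstein of $u_i$ maps to zero in $H^\ast(B;\Z)$, which is torsion-free. It is therefore the coboundary of an integral class on $X$. Let $w_i\in H^\ast(X)$ be the reduction of that class. It restricts to $\pm\beta z_i$ on $K$.

Since $H^\ast(B)$ is Noetherian, there is an $n\ge 1$ such that the $f_i$ with $i<n$ generate the ideal generated by all the $f_i$. Write $f_n=\sum_{i<n}c_if_i$, where the $c_i$ have positive degree. Then $u_n-\sum c_iu_i=\delta\hat z_n$ for a class $\hat z_n\in H^\ast(X)$ which restricts to $z_n$. For $i\ge n$ put $\hat z_{i+1}=P^{p^i}\hat z_i$. If $p=2$, then $\beta\hat z_{i+1}=\hat z_i^2$.

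Let $A\subset H^\ast(X)$ be the subalgebra generated by the $\hat z_i$ and $\beta\hat z_i$ with $i\ge n$, and let $Q$ be the polynomial ring on $x_1,\ldots,x_a$ and the $w_i$ with $1\le i<n$. The description of $H^\ast(K)$ shows that $A$ injects into $H^\ast(K)$, that $H^\ast(K)$ is free over $A$, and that $H^\ast(K)\otimes_A\F_p$ is a finitely generated $Q$-module.

Moreover $H(A;\beta)=\F_p$. For $p$ odd this holds because $A$ is a tensor product of the complexes $\Lambda(\hat z_i)\otimes\F_p[\beta\hat z_i]$. For $p=2$ and one copy, induction shows that $\F_2[\beta\hat z_n,\hat z_n,\ldots,\hat z_i]$ has homology $\F_2[\hat z_i^2]$, and $\hat z_i^2$ bounds at the next stage.

\smallskip\noindent\emph{Step 2: freeness over $A$.} We use the argument of Duflot \cite{D} and Broto--Henn \cite{BH}. For $0\le j\le a$, let $X_j$ be the restriction of $X$ to $(\mathbb CP^\infty)^j$, so that $X_0=K$ and $X_a=X$. The action of $K$ gives an algebra map
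\[ \psi\colon H^\ast(X_j)\longrightarrow H^\ast(X_j)\otimes H^\ast(K) \]
with $\psi(x_j)=x_j\otimes 1$. Let $W$ be either $H^\ast(X_j)$ or the annihilator of $x_j$ in it. Then $\psi$ maps $W$ into $W\otimes H^\ast(K)$. If $A$ acts on the target through $\psi$, this map is $A$-linear and is split by the augmentation of $H^\ast(K)$.

Filter the target by the submodules $W^{\ge m}\otimes H^\ast(K)$. On the quotients $W^m\otimes H^\ast(K)$, the algebra $A$ acts through its restriction to $K$, so these quotients are free. The filtration is finite in each degree. Hence $W\otimes H^\ast(K)$ is free over the connected algebra $A$, and so is its summand $W$.

\smallskip\noindent\emph{Step 3: finite generation.} Put $M_j=H^\ast(X_j)\otimes_A\F_p$. The map $X_{j-1}\to X_j$ is equivalent to a circle bundle with Euler class $x_j$. Its Gysin sequence
\[ 0\longrightarrow H^\ast(X_j)/(x_j)\longrightarrow H^\ast(X_{j-1})\longrightarrow\operatorname{Ann}(x_j)\longrightarrow 0 \]
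splits over $A$ by Step 2. So $M_j/x_jM_j$ is a $Q$-submodule of $M_{j-1}$. We know that $M_0$ is finitely generated over $Q$. By induction and the graded Nakayama lemma, so is $M=M_a$.

\smallskip\noindent\emph{Step 4: the Bockstein spectral sequence.} Filter the complex $(H^\ast(X),\beta)$ by the subcomplexes $A^{\ge m}H^\ast(X)$. By Step 2, the first page of the resulting spectral sequence is $A\otimes H(M;\beta)$. Since $A^1=0$, the differential on that page is $\beta\otimes 1$. Since $H(A;\beta)=\F_p$, the projection $H^\ast(X)\to M$ induces an isomorphism on $\beta$-homology.

The generators of $Q$ act by reductions of integral classes, so the Bockstein spectral sequence of $X$ is a spectral sequence of $Q$-modules. Its page $E_2\cong H(M;\beta)$ is finitely generated by Step 3. The ascending chain of submodules of boundaries in $E_2$ therefore stabilizes, and $\beta_r=0$ for all large $r$. This says that $X$ has a homology exponent at $p$.
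\end{proof}

Theorems~\ref{families thm} and \ref{exceptional thm} together prove Theorem~\ref{classification thm}. We end with two consequences. The second contains the simply connected case of the theorem of \cite{CS} on $H$-spaces, now at every prime and with no multiplication assumed.

\begin{cor} \label{serre cor}
Let $X$ be a connected space.
\begin{enumerate}
\item Suppose that $X$ has finitely many nonzero homotopy groups, all of them finite. Then some positive integer annihilates $\tilde H_\ast(X;\Z)$ if and only if $X\simeq B\pi_1(X)$.
\item Suppose that $X$ is simply connected, has finitely generated homotopy groups, and has a homology exponent at $p$. Then either $X$ is an exceptional tower, or $X_{(p)}$ has infinitely many nonzero homotopy groups and infinitely many nontrivial $k$-invariants.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), if $\pi_n(X)\neq 0$ for some $n\ge 2$, apply Theorem~\ref{classification thm} at a prime dividing its order. The converse is the transfer.

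In (b), suppose that only finitely many $k$-invariants of $X_{(p)}$ are nontrivial. Then $P_nX_{(p)}$ is a retract of $X_{(p)}$ for all large $n$, so $P_nX$ has a homology exponent at $p$. By Theorem~\ref{classification thm} all these sections are exceptional, and hence so is $X$.
\end{proof}

\end{document}
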